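# The maximal depth of nodal nests of biharmonic polynomials is linear in the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Serrano, Koirala and Logunov constructed biharmonic polynomials on $\mathbb R^2$ with $n$ nested nodal loops and degree exponential in $n$. We show that degree $3n-1$ suffices. We also prove that, for large $d$, the maximal depth of a nest in degree $d$ lies between $(\frac13+c)d$ and $(\frac12-c)d$, where $c>0$ is an absolute constant.

## 1. Introduction

Let $u$ be a real polynomial on $\mathbb R^2=\mathbb C$. A *nest of depth $n$* is a family of $n$ disjoint Jordan curves in $\{u=0\}$, each lying inside the next, on which $\nabla u\neq0$. Nests persist under small perturbations of $u$. We call $u$ *regular* if $\nabla u\ne0$ on all of $\{u=0\}$. Let $N(d)$ be the largest depth of a nest of a polynomial of degree at most $d$ with $\Delta^2u=0$.

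**Known results.** Logunov and Nadirashvili asked whether a biharmonic function can have a nest of depth 2. Koirala [Ko] gave an example of degree 8. Gómez-Serrano, Koirala and Logunov [GKL] proved that every depth occurs, with $N(d)\ge c\log d$, and displayed a nest of depth 4 in degree 50. In the other direction, a line through the innermost loop gives Hilbert's bound $N(d)\le d/2$ [Hi], which is sharp for general polynomials of even degree. To my knowledge,
$$c\log d\le N(d)\le d/2$$
were the best known asymptotic bounds. It is suggested in [GKL] that biharmonicity restricts the depth further as $d\to\infty$.

**New results.** Define
$$W_2=z^2+3z\bar z,\qquad W_3=2z^3-z^2\bar z,\qquad W_4=-3z^4-2z^3\bar z,\qquad W_{k+3}=-z^3W_k .$$

**Theorem 1.** *For every $n\ge1$ there are numbers $\lambda_k>0$ such that the biharmonic polynomial*
$$u=1-\sum_{k=2}^{3n-1}\lambda_k\operatorname{Re}W_k$$
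*is regular and has a nest of depth $n$. Hence $N(d)\ge\lfloor (d+1)/3\rfloor$ for all $d$.*

**Theorem 2.**
$$\frac13<\liminf_{d\to\infty}\frac{N(d)}d\le\limsup_{d\to\infty}\frac{N(d)}d<\frac12 .$$

Thus the restriction on depth suggested in [GKL] exists, but it affects only the constant factor. We do not determine the optimal constant. The upper bound uses compactness and gives no explicit gap.

Theorem 1 gives depth 4 in degree 11 and depth 2 in degree 5. The latter is optimal. Indeed, by Hilbert's argument a quartic with a double nest has compact zero set. But the top homogeneous part of a biharmonic quartic has mean zero on circles, so it changes sign.

Throughout, $z=re^{i\theta}$. The real biharmonic polynomials are exactly the functions $\operatorname{Re}(f+\bar zg)$ with $f,g\in\mathbb C[z]$. All our proofs study the argument of $f+\bar z g$. The idea of gluing polynomials at separated scales comes from [GKL] and from Viro's patchworking [Vi].

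## 2. Height functions

Let $u$ be a real polynomial whose lowest and highest homogeneous parts have degrees $a<b$. Then $\hat u=u/(r^a+r^b)$ extends continuously to the compact cylinder $\mathcal C=[0,\infty]\times(\mathbb R/2\pi\mathbb Z)$. A *height function* for $u$ is a continuous function $h:\mathcal C\to\mathbb R$ such that
$$h=j\in\mathbb Z\quad\Longrightarrow\quad(-1)^j\hat u>0. \tag{1}$$
We use three simple properties.

**(H1)** By compactness, (1) is stable under uniformly small changes of $h$ and $\hat u$. In particular, by reparametrizing $r$, we may make $h$ independent of $r$ near each end of $\mathcal C$ without changing its boundary values.

**(H2)** Suppose $h$ is continuous and satisfies (1) except at an interior point, near which it takes values in $[j,j+1]$ with $j\in\mathbb Z$. Replace $h$ by $j+\frac12+\chi\cdot(h-j-\frac12)$. Here $0\le\chi\le1$ is continuous, vanishes at that point, and equals 1 outside a small neighbourhood. The result is a height function. Finitely many such points can be treated in the same way.

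**(H3)** If $h$ is a height function and $M\notin\mathbb Z$, then $\min(h,M)$ is also one.

Fix a continuous, odd, nondecreasing function $S$ with $S(x+\pi)=S(x)+1$ and $S^{-1}(0)=[-\pi/4,\pi/4]$. Note that $S(x)\ge x/\pi-1$. If $v\in\mathbb Z$ and $\Psi$ is an argument of $(-1)^vF\ne0$, then both functions
$$v+S(\pm\Psi)\tag{2}$$
satisfy (1) for $u=\operatorname{Re}F$.

**Lemma 3.** *Suppose $u(0)>0$ and $u$ has a height function with $h(0,\cdot)=0$ and $h(\infty,\cdot)\ge n$. Then for almost every small $\tau$, the polynomial $u+\tau$ is regular and has a nest of depth $n$.*

*Proof.* By Sard's theorem and (H1), we may assume that $u$ is regular and that $h$ is independent of $r$ near the ends.

Start in the nodal domain containing $0$. Whenever the current nodal domain is bounded, cross its outer boundary loop. After crossing finitely many nested loops, say $m$, we reach an unbounded nodal domain. This gives a path from $0$ to arbitrarily distant points that meets $\{u=0\}$ exactly $m$ times.

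Along this path $h$ takes the values $0,1,\dots,n$ successively, and $u$ has alternating signs at the corresponding points. Hence $m\ge n$. ∎

**Lemma 4 (gluing).** *Suppose the highest part of $u_1$ and the lowest part of $u_2$ are the same form $p$, of degree $k$. Let $h_1,h_2$ be height functions for $u_1,u_2$ with $h_1(\infty,\cdot)=h_2(0,\cdot)$. Then for small $\varepsilon>0$,*
$$u(z)=\varepsilon^ku_1(z/\varepsilon)+u_2(z)-p(z)$$
*has a height function with boundary values $h_1(0,\cdot)$ and $h_2(\infty,\cdot)$.*

*Proof.* Let $h_*(\theta)$ be the common boundary value. By (H1), for large $R$ we may assume that $h_1=h_*$ for $r\ge R$ and $h_2=h_*$ for $r\le1/R$.

On $\varepsilon R\le r\le 1/R$ we have $r^{-k}u=p(e^{i\theta})+O(1/R)$. So $h_*$ satisfies (1) there if $R$ is large. Fix such an $R$.

For $|z|\le R$ we have $\varepsilon^{-k}u(\varepsilon z)=u_1(z)+O(\varepsilon|z|^{k+1})$. For $r\ge1/R$ we have $u=u_2+O(\varepsilon r^{k-1})$. Hence for small $\varepsilon$ we may use $h_1(r/\varepsilon,\theta)$ on $r\le\varepsilon R$ and $h_2$ on $r\ge1/R$. ∎

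Gluing preserves biharmonicity.

## 3. Proof of Theorem 1

Write $W_k=az^k+bz^{k-1}\bar z$, and let $a',b'$ be the corresponding coefficients of $W_{k+1}$. Since $|a|\ne|b|$, the function $w_k(\theta)=W_k(e^{i\theta})$ never vanishes. Moreover,
$$\operatorname{Im}(w_{k+1}\overline{w_k})=a'b\sin3\theta+(a'a+b'b-b'a)\sin\theta .$$
For $k=2,3,4$ this equals $6\sin3\theta$, $3\sin3\theta$ and $2\sin3\theta$, respectively.

The ratios $Q_k=w_{k+1}/w_k$ are 3-periodic in $k$. Therefore, **for every $k$, $\operatorname{Im}Q_k$ has the sign of $\sin3\theta$.**

The six rays $\sin3\theta=0$ cut $\mathcal C$ into closed sectors. On each sector let $\sigma=\pm1$ be the sign of $\sin 3\theta$ in its interior. Put
$$\angle\zeta=|\operatorname{Arg}\zeta|\in[0,\pi],\qquad T_k=\sum_{j=2}^{k-1}\angle Q_j,\qquad \psi=\operatorname{Arg}w_2=\operatorname{Arg}(3+e^{2i\theta}).$$
The function $\angle$ is continuous on $\mathbb C\setminus\{0\}$, and $|\psi|<\pi/4$. On each sector, $\psi+\sigma\big(T_k+\angle(1+rQ_k)\big)$ is an argument of $W_k+W_{k+1}$. By (2),
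$$h_k(r,\theta)=1+S\big(\sigma\psi+T_k+\angle(1+rQ_k)\big)$$
satisfies (1) for $-\operatorname{Re}(W_k+W_{k+1})$.

On the six rays all $Q_j$ are real. There $T_k+\angle(1+rQ_k)\in\pi\mathbb Z$, so the value of $h_k$ does not depend on $\sigma$. Hence $h_k$ is continuous except at the finitely many points where $1+rQ_k=0$.

These points lie on the six rays. Near each of them the argument of $S$ lies in an interval $(j\pi-\frac\pi4,(j+1)\pi+\frac\pi4)$ with $j\in\mathbb Z$. So (H2) turns $h_k$ into a height function.

We have $h_k(\infty,\cdot)=h_{k+1}(0,\cdot)$ and $h_2(0,\cdot)=1$. Also, $r/(1+r)$ is a height function for $1-\operatorname{Re}W_2$. Glue these pieces successively by Lemma 4 and divide by the constant term. We obtain a polynomial of the form stated in Theorem 1, with a height function satisfying
$$h(0,\cdot)=0,\qquad h(\infty,\cdot)=1+S(\sigma\psi+T_{3n-1}).$$

It remains to compute $T_{3n-1}=(n-1)T_5$. Put $\alpha_\ell=2\pi\ell/3$ for $\ell=0,1,2$. At $\theta=\alpha_0$ we have $(w_2,w_3,w_4,w_5)=(4,1,-5,-4)$. At $\theta=\alpha_1,\alpha_2$ we have $w_2=w_3=w_4=-w_5=2-e^{i\theta}$. Thus $T_5(\alpha_\ell)=\pi$ for each $\ell$.

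On each sector, $\sigma T_5$ is a continuous argument of $Q_2Q_3Q_4=-e^{3i\theta}$. Hence $T_5=\pi+3|\theta-\alpha_\ell|$ for $|\theta-\alpha_\ell|\le\pi/3$, and on this interval
$$h(\infty,\theta)=n+S\big(\sigma\psi+(3n-3)|\theta-\alpha_\ell|\big)\ge n. \tag{3}$$
The three intervals cover the circle. Apply Lemma 3 and normalize the constant term again. ∎

## 4. The lower bound in Theorem 2

The function (3) has three valleys, at the angles $\alpha_\ell$. We construct a block of degree 9 that raises the valleys by a total of 10.

**Lemma 5.** *Let $p(z)=(1+z)\prod_{j=1}^8(1-z/j)$ and $\omega=e^{2\pi i/3}$. There is $q\in\mathbb C[z]$ of degree at most 7 such that the zeros of*
$$B_0=p(z)+(\bar z-z)q(z)$$
*on the three rays $\theta=\alpha_\ell$ are exactly $1,2,\dots,8,\omega,2\omega$. At each of them $B_0$ has negative Jacobian.*

*Proof.* Write $q=q_0+iq_1$, where $q_0,q_1$ are real polynomials of degree at most 7. On the real axis $B_0=p$. The Jacobian at $j\in\{1,\dots,8\}$ is $p'(j)\big(p'(j)-2q_0(j)\big)$. Choose $q_0$ with $q_0(j)=p'(j)$, so that these Jacobians are negative.

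By Hermite interpolation at $\omega,2\omega$ and their conjugates, we can choose the real polynomial $q_1$ so that
$$q(\zeta)=\frac{p(\zeta)}{\zeta-\bar\zeta},\qquad q'(\zeta)=\frac{p'(\zeta)-q(\zeta)}{\zeta-\bar\zeta}\qquad(\zeta=\omega,2\omega).$$
Then $B_0(\zeta)=\partial_zB_0(\zeta)=0$, and the Jacobian at $\zeta$ is $-|q(\zeta)|^2<0$.

Finally, add $\tau(z-\omega)(z-2\omega)$ to $q$. For small $\tau\in\mathbb C$ the ten zeros and the signs of their Jacobians are unchanged. The values of $\tau$ that give a further zero on one of the two nonreal rays lie on finitely many smooth curves, so they can be avoided. ∎

For $(\zeta_1,\zeta_2)$ close to $(\omega,2\omega)$, we can add a small polynomial of degree at most 1 to $q$ so as to move these two zeros to $\zeta_1,\zeta_2$. The zeros $1,\dots,8$ stay fixed.

Fix a positive $M\in\mathbb Z+\frac12$. Let $\theta_\ell$ be angles and $v_\ell$ integers, for $\ell=0,1,2$. Say that a biharmonic polynomial $u$ with $u(0)>0$ has *type* $(k;\theta_\ell;v_\ell)$ if:

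* its highest part is $\operatorname{Re}(cz^k)$, where $(-1)^{v_\ell}ce^{ik\theta_\ell}>0$ for each $\ell$;
* it has a height function with $h(0,\cdot)=0$ and
$$h(\infty,\theta)=\min\Big\{M,\ \min_\ell\big(v_\ell+S(k|\theta-\theta_\ell|)\big)\Big\},\tag{4}$$
where $|\cdot|$ denotes distance on the circle.

**Lemma 6.** *If $n<M\le 5n/4-2$, there is a polynomial of type $(3n;\alpha_\ell;n,n,n)$.*

*Proof.* Let $F=(-1)^nz^{3n-3}(W_2+z^3)$, whose lowest part is $-W_{3n-1}$. In the window $|\theta-\alpha_\ell|\le\pi/12$, an argument of $(-1)^nF$ is
$$\Psi=(3n-3)(\theta-\alpha_\ell)+\operatorname{Arg}\big(3+e^{2i\theta}+re^{3i\theta}\big).$$
The last term has modulus at most $\pi/4$. So $\min\{M,n+S(\sigma\Psi)\}$ is continuous across $\theta=\alpha_\ell$. It equals $M$ on the edges of the window, where $\sigma\Psi\ge(n-2)\pi/4$.

Extending it by $M$ outside the windows gives a height function for $\operatorname{Re}F$. At $r=0$ it equals the minimum of (3) and $M$, and at $r=\infty$ it has the form (4). Glue $\operatorname{Re}F$ to the polynomial with boundary values (3), using (H3) and Lemma 4. ∎

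**Lemma 7.** *There are absolute constants $\delta,K>0$ with the following property. Suppose a polynomial of type $(k;\theta_\ell;v_\ell)$ exists, where*
$$k\ge1/\delta,\qquad|\theta_\ell-\alpha_\ell|\le\delta,\qquad M-v_\ell\le\delta k .$$
*Let $(m_\ell)$ be a cyclic permutation of $(8,2,0)$. Then there is a polynomial of type $(k+9;\theta'_\ell;v_\ell+m_\ell)$ with $|\theta'_\ell-\theta_\ell|\le K/k$.*

*Proof.* After rotating and relabelling, we may assume that $(m_\ell)=(8,2,0)$, $\theta_0=0$ and $|\theta_\ell-\alpha_\ell|\le2\delta$. Below, $o(1)$ denotes a quantity tending to zero as $\delta\to0$, uniformly in the other data.

*Three curves on which the block is almost real.* Put $\Pi_\ell(r)=\prod_{j=1}^{m_\ell}(1-r/j)$. By Lemma 5, $B_0(re^{i\alpha_\ell})/\Pi_\ell(r)$ is a polynomial in $r$ with no zeros on $[0,\infty)$. Let $\beta_\ell(r)$ be its continuous argument with $\beta_\ell(0)=0$. This function has a finite limit at $\infty$, and $\beta_0\equiv0$. Define
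$$\gamma_\ell(r)=r\exp i\big(\theta_\ell-\beta_\ell(r)/k\big).$$

Let $B$ be the perturbation of $B_0$ in which the zeros $\omega,2\omega$ are moved to $\gamma_1(1),\gamma_1(2)$. Its coefficients differ from those of $B_0$ by $o(1)$. Uniformly in $r$,
$$B(\gamma_\ell(r))/\Pi_\ell(r)=(1+o(1))\,B_0(re^{i\alpha_\ell})/\Pi_\ell(r).$$
Near the roots of $\Pi_\ell$ this holds because the numerators are $C^1$-close and both vanish at those roots. Elsewhere it follows from uniform closeness after division by $1+r^9$.

Put $F=cz^kB$. Then $\operatorname{Re}F$ is biharmonic, with lowest part $\operatorname{Re}(cz^k)$ and highest part $\operatorname{Re}(cz^{k+9})/8!$. By the choice of $\gamma_\ell$,
$$\operatorname{Arg}\big((-1)^{v_\ell}F(\gamma_\ell(r))/\Pi_\ell(r)\big)=o(1).\tag{5}$$

*The height function.* By compactness of $\mathcal C$ and nondegeneracy of the ten zeros, there is a small $\delta_0>0$, depending only on $B_0$, with the following property. For small $\delta$, the only zeros of $B$ in the window $|\theta-\alpha_\ell|\le\delta_0$ are $\gamma_\ell(1),\dots,\gamma_\ell(m_\ell)$, and their Jacobians are negative.

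The curve $\gamma_\ell$ splits the window into two closed halves. Label the half with larger $\theta$ by $\sigma=+$ and the other by $\sigma=-$. On each half, with the zeros removed, let $\Psi_\sigma$ be the continuous argument of $(-1)^{v_\ell}F$ that equals $k(\theta-\theta_\ell)$ at $r=0$.

Going outwards past a zero on the $+$ side is a clockwise half-turn around it. Since the Jacobian is negative, $\Psi_+$ increases by $\pi$. Likewise $\Psi_-$ decreases by $\pi$. Together with (5), this shows:

* on $\gamma_\ell$, after $j$ zeros, $\sigma\Psi_\sigma=j\pi+o(1)$;
* sufficiently near the $(j+1)$st zero, $j\pi-o(1)\le\sigma\Psi_\sigma\le(j+1)\pi+o(1)$.

Hence the two functions $v_\ell+S(\sigma\Psi_\sigma)$ agree on $\gamma_\ell$, and (H2) removes the discontinuities at the zeros. Let $h$ be the minimum of the resulting function and $M$.

Along an edge of the window, $B$ is a nonvanishing polynomial of degree 9 in $r$, so its argument varies by at most $9\pi$. Thus $\sigma\Psi_\sigma\ge k(\delta_0-2\delta)-9\pi$ on the edges, which gives $h=M$ there for small $\delta$. Extend $h$ by $M$ outside the windows. It is a height function for $\operatorname{Re}F$, and $h(0,\cdot)$ equals (4).

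*The new type.* At $r=\infty$, the two functions $\Psi_\sigma-\sigma m_\ell\pi$ are affine in $\theta$ with slope $k+9$. At the endpoint of $\gamma_\ell$ they are both $o(1)$ and congruent modulo $2\pi$, hence equal. So both equal $(k+9)(\theta-\theta'_\ell)$, where
$$\theta'_\ell=\theta_\ell-(\beta_\ell(\infty)+o(1))/k .$$
In particular, $(-1)^{v_\ell+m_\ell}ce^{i(k+9)\theta_\ell'}>0$.

The numbers $\sigma(k+9)(\theta-\theta_\ell')$ and $(k+9)|\theta-\theta'_\ell|$ differ only where both are $o(1)$, and there $S$ vanishes on both. Hence $h(\infty,\cdot)$ has the form (4) with the new data. Lemma 4 finishes the proof. ∎

Now fix a small $\epsilon>0$. For large $n$, put $L=\lfloor\epsilon n\rfloor$ and $M=n+10L+\frac12$. Start from Lemma 6 and apply Lemma 7 a total of $3L$ times, using each cyclic permutation $L$ times.

At every step $k\ge3n$, $|\theta_\ell-\alpha_\ell|\le K\epsilon$ and $M-v_\ell\le10\epsilon n+\frac12$. So the hypotheses hold if $\epsilon$ is small enough. At the end, the degree is $3n+27L$ and every $v_\ell$ equals $n+10L$.

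Lemma 3 gives $N(3n+27L)\ge n+10L$. Since $N$ is nondecreasing,
$$\liminf_{d\to\infty}\frac{N(d)}d\ge\frac{1+10\epsilon}{3+27\epsilon}>\frac13 .\qquad∎$$

## 5. The upper bound in Theorem 2

We use three published results.

**(KN)** [KN, Theorem 1]. If $\mathcal R$ is a rational function of degree $d\ge2$, then $\bar z=\mathcal R(z)$ has at most $5d-5$ solutions.

**(M)** [Ma]. Let $P$ have degree at most $d$ in each of $m$ variables, and let $a$ be any coefficient of $P$. The mean of $\log|P|$ over the unit torus is at least $\log|a|-md\log2$.

**(C)** [Hö, Theorem 4.1.9]. Let $V_j$ be subharmonic functions on $\mathbb R^m$ that are locally uniformly bounded above and do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $V$. Along it, $\limsup\max_XV_j\le\max_XV$ for every compact set $X$. (If the $V_j$ are plurisubharmonic, so is the limit.)

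Suppose that $\limsup N(d)/d=1/2$. Along a sequence $d\to\infty$, take biharmonic polynomials $u$ of degree at most $d$ with nests of depth $n=d/2-o(d)$ around the origin. We usually suppress the dependence on $d$. Write
$$u=\operatorname{Re}W,\qquad W=f+\bar zg,\qquad f=\sum_{k=0}^da_kz^k,\qquad g=\sum_{k=2}^db_kz^{k-1},\qquad a_0,b_2\in\mathbb R .$$
Coefficients outside these ranges are zero.

After a small perturbation, $u$ is regular, $a_0a_d\ne0$, and $f,g$ are coprime. By (KN) applied to $-f/g$, **the function $W$ has fewer than $5d$ zeros.**

Let $H(z)$ be the number of loops of the nest that have $z$ in their interior.

**Proposition 8.** *For every $\eta\in(0,1]$ there are $\eta'\in(0,\eta)$ and a subsequence along which $W$ has at least $d/\pi$ zeros in the set $\{\eta'd\le H\le\eta d\}$.*

Apply the proposition 16 times, starting with $\eta=1$ and each time passing to the subsequence and replacing $\eta$ by $\eta'/2$. The 16 sets obtained are disjoint, so $W$ has at least $16d/\pi>5d$ zeros. This contradiction proves the upper bound.

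### Proof of Proposition 8

Put
$$\delta=\eta/1000,\qquad\rho=e^{2/\delta},\qquad R=\rho(1+1/\delta),\qquad A_k=\max(|a_k|,|b_k|).$$
The assertion is unaffected by dilating the plane or multiplying $W$ by a positive constant. Use these operations to turn a supporting line of the upper convex hull of the points $(k,\log A_k)$, taken at abscissa $(1-\delta)d$, into the horizontal axis. Then
$$A_k\le1\ \text{ for all }k,\qquad A_{k_-}=A_{k_+}=1\ \text{ for some }k_-\le(1-\delta)d\le k_+ .$$

Let $f^*,g^*$ be the polynomials with conjugated coefficients, and put
$$\tilde u(z,w)=\tfrac12\big(f(z)+wg(z)+f^*(w)+zg^*(w)\big),\qquad u_\theta(s)=\tilde u(se^{i\theta},se^{-i\theta}).$$
Thus $u_\theta$ is a nonzero real polynomial of degree at most $d$, and $u_\theta(s)=u(se^{i\theta})$ for real $s$. For each $k$, some coefficient of $\tilde u$ of total degree $k$ has modulus at least $A_k/2$.

**Step 1: a circle on which $\arg W$ grows almost uniformly.** On the circle $C=\{|z|=r\}$, the function $W$ coincides with the degree $d$ polynomial
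$$P(z)=\sum_j(a_j+r^2b_{j+2})z^j .$$

For $r$ in some subinterval of $[R,2R]$, the coefficient of index $k_+$ or $k_+-2$ has modulus at least $1/2$. This is clear if $|b_{k_+}|=1$. If $|a_{k_+}|=1$, it suffices that $r^2|b_{k_++2}|\notin(\frac12,\frac32)$, and $r^2$ ranges over a factor of 4. Fix such an $r$ for which $C$ is transverse to $\{u=0\}$ and contains no zero of $W$.

The mean of $\log|P|$ on $|z|=1$ is at most $O(\log d)$. By (M), its mean on $|z|=\rho$ is at least $(k_+-2)\log\rho-(d+1)\log2$. By Jensen's formula, for large $d$ the polynomial $P$ has at least $(1-2\delta)d$ roots in $|z|<\rho$.

Let $\varphi(\theta)$ be a continuous argument of $W(re^{i\theta})$. Then $\varphi'=\sum_\xi\operatorname{Re}\frac z{z-\xi}$, summed over the roots $\xi$ of $P$. A term with $|\xi|<\rho$ is within $\delta$ of 1. Every term has $L^1$ norm at most $2\pi$, since that norm is the total variation of $\arg(z-\xi)$ on $C$. Hence
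$$\int_0^{2\pi}|\varphi'-d|\,d\theta\le10\pi\delta d.\tag{6}$$

Similarly, the mean of $\log|\tilde u|$ on the torus $|z|=|w|=1$ is at most $O(\log d)$. On the torus $|z|=|w|=\rho$ it is at least $k_+\log\rho-d\log4-\log2$. Apply Jensen's formula to $u_\theta$ and average over $\theta$. This shows that $u_\theta$ has on average at least $(1-2\delta)d$ roots in $|s|<\rho$. Each loop surrounding $re^{i\theta}$ gives a root $s>r$, so
$$\int_0^{2\pi}H(re^{i\theta})\,d\theta\le4\pi\delta d.\tag{7}$$

**Step 2: the roots cannot concentrate on a fixed interval.** Let $Z_\theta$ be the number of roots of $u_\theta$ in $I=[-2R,2R]$. We claim that along a subsequence,
$$\limsup Z_\theta/d<1\quad\text{for almost every }\theta.\tag{8}$$

Consider the functions
$$\Phi_d=\tfrac1d\log|\tilde u|,\qquad U_d=\tfrac1d\log\max(|f''|,|g''|),\qquad\mu_d(t)=\tfrac1d\log\max_kA_kt^k .$$
The first two are locally uniformly bounded above. Their maxima on the unit torus and the unit circle, respectively, are at least $-o(1)$. The third is 1-Lipschitz in $\log t$ and vanishes at $t=1$.

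By (C) and the Arzelà–Ascoli theorem, we may assume that $\Phi_d\to\Phi$ and $U_d\to U$ in $L^1_{\rm loc}$, and that $\mu_d\to\mu$ locally uniformly on $(0,\infty)$. The limits have four properties.

*(a) If $|z|,|w|\le t$, then $U(z)\le\Phi(z,w)\le\mu(t)$.*

The second inequality follows from $|\tilde u|\le2(d+1)\max_k A_kt^k$ and the continuity of $\mu$. For the first, note that $2\tilde u_{zz}=f''+wg''$ and $2\tilde u_{zzw}=g''$. Let $X$ be a closed polydisc centred at $(z,w)$. Cauchy's estimates give $U_d\le\max_X\Phi_d+o(1)$ on a fixed disc around $z$. Hence $U(z)\le\max_X\Phi$ by (C). Now shrink $X$ and use upper semicontinuity.

*(b) If $t\ge1$, then $\max_{|z|=t}U\ge\mu(t)$.*

Here $\max_k A_kt^k$ is attained at some $k\ge k_+\ge3$. So Cauchy's estimates give $\max_{|z|=t}U_d\ge\mu_d(t)-o(1)$, and (C) applies.

*(c) Along a further subsequence, for almost every $\theta$,*
$$\tfrac1d\log|u_\theta|\to\Phi^\theta\ \text{ in }L^1_{\rm loc}(\mathbb C),\qquad\text{where }\Phi^\theta(s)=\Phi(se^{i\theta},se^{-i\theta}).$$

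The means of $\Phi_d$ over the tori $\{|z|=t_1,|w|=t_2\}$ are convex in $(\log t_1,\log t_2)$. They converge in $L^1_{\rm loc}$, hence locally uniformly, to the means of $\Phi$.

Also $\limsup\Phi_d\le\Phi$ pointwise, by (C). By dominated convergence, $(\Phi_d-\Phi)^+\to0$ in $L^1$ of each set $\{t_1\le|z|=|w|\le t_2\}$ with $t_1>0$. Together with the convergence of the means, this gives $\Phi_d\to\Phi$ in $L^1$ of these sets. Fubini's theorem gives (c) on $\mathbb C\setminus\{0\}$, and (C) extends the convergence across $0$.

*(d) The mean of $\mu(t)-\Phi$ over $|z|=|w|=t$ is at most $\log4$. Moreover, $\mu(t)\ge(1-\delta)\log t$ for $t\le1$.*

The first statement follows from (M) and the convergence of the means. The second follows from $A_{k_-}=1$.

Suppose now that (8) fails. Then there is a set $\Theta$ of positive measure on which (c) holds and $\limsup Z_\theta/d=1$.

Let $\theta\in\Theta$. The Riesz measure $\nu_\theta$ of $\Phi^\theta$ is the vague limit of the root-counting measures of $u_\theta$ divided by $d$. So it is a probability measure on $I$, and $\Phi^\theta$ is harmonic in $|s|>2R$.

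In that region, $U(se^{i\theta})-\Phi^\theta(s)$ is subharmonic, and it is nonpositive by (a). By (a) and (b), it vanishes at some point of $|s|=3R$. The maximum principle gives
$$U(se^{i\theta})=\Phi^\theta(s)\qquad(|s|>2R).$$

Since $u_\theta$ is real, $\Phi^\theta(\bar s)=\Phi^\theta(s)$. So on $|z|>2R$ the function $U$ is continuous and symmetric about every line $e^{i\theta}\mathbb R$ with $\theta\in\Theta$. Two of these lines meet at an irrational multiple of $\pi$. Hence $U$, and with it each $\Phi^\theta$, is radial in this region.

For $|s|>2R$, the Riesz representation gives
$$2\partial_s\Phi^\theta=\sum_{j\ge0}s^{-j-1}\int x^j\,d\nu_\theta(x)+(\text{an entire function}).$$
By radial symmetry, only the term $1/s$ can occur. Thus the entire function vanishes and $\int x^2d\nu_\theta=0$. It follows that $\Phi^\theta(s)=\log|s|+c$ on all of $\mathbb C$. The constant $c$ is determined by $U$, so it is the same for all $\theta\in\Theta$.

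By (d), for $t\le1$ we now have $\mu(t)-\Phi\ge\delta\log(1/t)-c$ on a fixed positive proportion of the torus $|z|=|w|=t$. On the rest of the torus, $\mu(t)-\Phi\ge0$ by (a). As $t\to0$, this contradicts the bound $\log 4$ in (d). This proves (8).

**Step 3: counting zeros of $W$.** By (8), there are $\eta'\in(0,\eta)$ and a subset of $[0,\pi)$ of measure at least 3 on which $Z_\theta\le(1-5\eta')d$ for all large $d$.

The segment $[0,z]$ meets at least $n-H(z)$ loops of the nest, so
$$Z_\theta\ge2n-H(re^{i\theta})-H(-re^{i\theta}).$$
Recall that $2n=d-o(d)$. For large $d$ and $\theta$ in the subset above, one of the two numbers $H(\pm re^{i\theta})$ is therefore at least $2\eta'd$. By (7), the set
$$E=\{\theta\in[0,2\pi):\ 2\eta'd\le H(re^{i\theta})\le\eta d\}$$
has measure at least $3-4\pi\delta/\eta>2.9$. By (6),
$$\int_E\varphi'\,d\theta\ge2d.\tag{9}$$

Let $\Omega$ be a nodal domain of $u$. On an arc $(x,y)$ of $C\cap\Omega$, the values of $W$ stay in the right or the left half-plane. At the endpoints they are purely imaginary and nonzero. So the increment of $\varphi$ along the arc is
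$$\pm\tfrac\pi2\big(\operatorname{sgn}\operatorname{Im}W(y)-\operatorname{sgn}\operatorname{Im}W(x)\big),$$
where $\pm$ is the sign of $u$ on $\Omega$. (By (6), $C$ is not contained in a single nodal domain.)

The arcs of $\partial\Omega$ inside the disc $|z|<r$ match the terminal points $y$ bijectively with the initial points $x$. If $\operatorname{Im}W$ has opposite signs at two matched points, then $W$ vanishes on the nodal arc joining them. Therefore
$$\int_{C\cap\Omega}\varphi'\,d\theta\le\pi\,\#\{z\in\partial\Omega:W(z)=0\}.$$

The function $H$ is constant on each nodal domain. Sum the last inequality over the domains on which $2\eta'd\le H\le\eta d$. Each zero of $W$ lies on the boundary of exactly two nodal domains. So (9) yields at least $d/\pi$ distinct zeros.

At these zeros, $2\eta'd-1\le H\le\eta d$. For large $d$ they therefore lie in $\{\eta'd\le H\le\eta d\}$. This proves Proposition 8 and completes the proof of Theorem 2. ∎
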